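# Entropy of Chaotic Advection Toward a Sink: An Orbit Counting Approach

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the topological entropy of the rotation-translation model of a vortex sink at large vortex strength $\delta$. When the contraction parameter $b$ exceeds $(\sqrt5-1)/2$, the entropy of the attractor is
$$\log\delta+\tfrac13\log\log\delta+\log(2^{5/3}b/\pi)+o(1).$$
The lower bound holds for every rotation phase, and equality holds in measure with respect to the phase. As $b$ decreases to $1/2$ the coefficient $1/3$ drops through $1/4,1/5,\dots$, and for $b<1/2$ the double logarithm disappears. Exceptional phases are unavoidable: attractors of infinite entropy and Hausdorff dimension two occur if and only if $b>1/2$. We also prove chaos for two eccentric sink attractors known from simulation. No computer assistance is used.

## 1. Introduction

The study of stirring by blinking vortices goes back to Aref, 1984[1]. The open version, in which the vortices are also sinks, was analyzed by Károlyi and Tél, 1997[8]. Skiadas, 2006[15] modeled such flows by rotation-translation difference equations with space contraction. His simulations show vortex-like chaotic attractors, but chaos is not proved or measured there.

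Rigorous results exist for related maps. Devaney, 1978[5] found subshifts in linked twist maps. Galias, 2002[7] bounded the entropy of the Ikeda map from below by interval arithmetic. The anti-integrable method of Aubry and Abramovici, 1990[2] gives lower bounds of logarithmic order for strongly kicked twist maps (Knill, 1996[10], Bolotin and Treschev, 2015[4]). Positive metric entropy has recently been obtained for the area-preserving standard map (OpenAI, 2026[13], Slijepčević, 2026[16]). The sink model differs from these maps because its twist is unbounded at the sink. We know of no earlier asymptotic formula for its entropy.

This paper gives matching upper and lower bounds and shows that the singularity contributes a term of its own. The lower bounds use the anti-integrable method. The upper bounds count periodic orbits by complex degree, as is done for Hénon-like maps by Oberste-Vorth[12]. Orbits passing near the sink are compared with the orbit of the sink itself, an idea modeled on the bound periods of Benedicks and Carleson, 1991[3]. The horseshoes of Section 6 use the spiraling mechanism of Shilnikov, 1965[14].

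## 2. The Sink Problem

### 2.1. *The equations of flow*

For $0<b<1$, $\delta>0$ and a phase $c\in[0,2\pi)$, consider
$$F(z)=1+bz\,e^{i\theta(|z|)},\qquad \theta(r)=c+\frac{\delta}{r^2},\qquad F(0)=1. \tag{1}$$
The sink is at $0$. Three models of [15], written there with parameters $a,b,c,d$, reduce to (1):

- the eccentric sink (Section 3), in the variable $(a-z)/a$, with $\delta=d/a^2$;
- the two symmetric sinks (Section 4), in the variable $(z+a)/2a$, with $\delta=d/4a^2$;
- the model of Section 6, in the variable $z/a$, with $\delta=d/a^2$.

Along an orbit we write
$$z_t=r_te^{i\alpha_t},\qquad z_{t+1}=1+br_te^{i\beta_t},\qquad \beta_t\equiv\alpha_t+\theta(r_t)\pmod{2\pi}. \tag{2}$$

### 2.2. *The attractor*

The map $F$ is a homeomorphism of the plane, analytic away from $0$, with Jacobian $b^2$. The closed disc $D$ of radius $R=1/(1-b)$ about $0$ is mapped into itself. Backward orbits starting outside $D$ tend to infinity. The global attractor $\Lambda=\bigcap_{n\ge0}F^n(D)$ is therefore the union of all bounded two-sided orbits. It has zero area, and on it
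$$1-bR\le r_t\le R.$$
We write $h$ for the topological entropy of $F$ on $\Lambda$.

### 2.3. *The entropy laws*

Let $b_k$ be the positive root of $b+b^2+\dots+b^k=1$. Then $b_1=1$, $b_2=(\sqrt5-1)/2$, and $b_k$ decreases to $1/2$. For $b<1/2$, let $\lambda(b)$ be the spectral radius of the operator
$$\mathcal Lf(r)=\frac2\pi\int_{1-br}^{1+br}f(s)\,s^{-3}\,ds$$
on $C[1-bR,R]$.

**Theorem 1.** *Fix $b$ and let $\delta\to\infty$.*

*(a) If $b<1/2$, then $h=\log\delta+\log\lambda(b)+o(1)$, uniformly in $c$.*

*(b) Let $b_{N-1}<b<b_{N-2}$ with $N\ge3$, and put $E=h-\log\delta-\frac1N\log\log\delta$. Then $E$ is bounded below, uniformly in $c$. For every $\kappa>0$ there is $C_\kappa$ such that, for all large $\delta$, we have $E\le C_\kappa$ outside a set of phases of measure less than $\kappa$.*

*(c) If $b>b_2$, so that $N=3$, then $E\ge\log(2^{5/3}b/\pi)-o(1)$ uniformly in $c$, and*
$$E\longrightarrow\log(2^{5/3}b/\pi)\quad\text{in measure with respect to }c.$$

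Part (c) covers every value $b<1$ used in [15] for the three models above. The next theorem shows that the exceptional phases cannot be removed.

**Theorem 2.** *If $b\le1/2$, then $h<\infty$ and $\dim_H\Lambda<2$ for all $c$ and $\delta$. If $b>1/2$, there is $C$ such that every sufficiently large $\delta_0$ lies within distance $C$ of a value $\delta$ for which some phase gives $h=\infty$ and $\dim_H\Lambda=2$.*

## 3. Orbits With Prescribed Radii

### 3.1. *The construction*

Let $T=\{(r,r'):|1-br|<r'<1+br\}$. For $(r,r')\in T$ there are unique angles $A,B\in(0,\pi)$, continuous in $(r,r')$, with $r'e^{iA}=1+bre^{iB}$. Put $\tilde A=A-\pi/2$ and $\tilde B=B-\pi/2$. For integers $m$ with $\pi(m-1)>c$, define
$$Y_m=\{r:|\theta(r)-\pi m|\le\pi\}.$$
An interval $I$ contains $|\theta(I)|/\pi+O(1)$ of the intervals $Y_m$. Their density is thus $2\delta/(\pi r^3)$.

**Lemma 1.** *Let $\Sigma$ be a subshift on finitely many integers such that $Y_m\times Y_{m'}\subset T$ whenever $m'$ follows $m$. Then $\Sigma$ is a factor of a compact invariant subset of $\Lambda$ on which $r_t\in Y_{m_t}$. In particular $h\ge h(\Sigma)$.*

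*Proof.* Given $(m_t)\in\Sigma$, choose signs with $\sigma_{t+1}=(-1)^{m_t}\sigma_t$, and consider the equations
$$\theta(r_t)=\pi m_t+\sigma_{t+1}\tilde B(r_t,r_{t+1})-\sigma_t\tilde A(r_{t-1},r_t). \tag{3}$$
Applying $\theta^{-1}$ to the right side defines a continuous self-map of $\prod_tY_{m_t}$. It has a fixed point by the Schauder–Tychonoff theorem. Since $\pi m_t\equiv(\sigma_{t+1}-\sigma_t)\pi/2\pmod{2\pi}$, the angles $\alpha_t=\sigma_tA(r_{t-1},r_t)$ and $\beta_t=\sigma_{t+1}B(r_t,r_{t+1})$ satisfy (2).

Conversely, on an orbit avoiding the real axis, (3) with $\sigma_t=\operatorname{sign}\operatorname{Im}z_t$ defines an integer $m_t$ that depends continuously on the orbit. The orbits with $(m_t)\in\Sigma$ keep $(r_{t-1},r_t)$ in a compact subset of $T$. They therefore form a compact invariant set, which maps onto $\Sigma$. ∎

### 3.2. *Eccentric sink*

The interval $K=\left(\frac1{1+b},\frac{1+2b}{1+b}\right)$ satisfies $K\times K\subset T$. Hence $h\ge\log W$, where $W$ is the number of $Y_m$ contained in $K$. We have $W\ge2$ once $|\theta(K)|>4\pi$. This gives positive entropy, for every phase, whenever
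$$\delta>\frac{\pi(1+2b)^2}{b(1+b)^3}.$$

Figures 4 and 5 of [15] have $b=0.85$ and $c=0$.

- In Figure 4, $\delta=40/9$ and $\theta(K)=(2.08\ldots,15.21\ldots)$. The values $m=2,3$ are allowed, so $h\ge\log2$.
- In Figure 5, $\delta=320/9$ and $\theta(K)=(16.69\ldots,121.68\ldots)$. The values $7\le m\le37$ are allowed, so $h\ge\log31$.

### 3.3. *Strong contraction*

Let $b<1/2$. The operator $\mathcal L$ is compact and positive, and $\mathcal L1$ is bounded below by a positive constant. So $\lambda=\lambda(b)>0$, and the Krein–Rutman theorem[11] gives a nonzero $f\ge0$ with $\mathcal Lf=\lambda f$.

In fact $f>0$. A zero of $f$ would force $f(1)=0$. Then $f$ would vanish on $[1-b,1+b]$, next on $[1-b-b^2,1+b+b^2]$, and so on, hence everywhere.

Take all $Y_m\subset[1-bR,R]$ and allow every transition with $Y_m\times Y_{m'}\subset T$. Let $f(I)$ denote the value of $f$ at the midpoint of $I$. Riemann sums give, uniformly in $m$ and $c$,
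$$\sum_{m'\text{ allowed}}f(Y_{m'})=(\lambda+o(1))\,\delta\,f(Y_m).$$
The transition matrix has spectral radius $(\lambda+o(1))\delta$. This proves the lower bound in Theorem 1(a).

### 3.4. *Passages near the sink*

Let $b>b_{N-1}$ and put $U_j=1+b+\dots+b^{j-1}$, so that $U_{N-1}>1/b$. Choose $\gamma\in(0,1)$ such that the numbers $x_j=1+\gamma(U_j-1)$ satisfy
$$1=x_1<x_2<\dots<x_{N-1}=1/b. \tag{4}$$
For $1\le j\le N-2$ we have $|1-bx_j|<1<x_{j+1}$ and $1+bx_j-x_{j+1}=b(1-\gamma)>0$. Thus $(x_j,x_{j+1})\in T$.

Form words $(m_{-1},m_0,m_1,\dots,m_{N-2})$ of length $N$ as follows.

- Take $Y_{m_0}\subset[\delta^{-1}\log\delta,\,1/\log\delta]$, and let $s$ be its left endpoint.
- Take $Y_{m_{-1}}\subset\big((1-s)/b,(1+s)/b\big)$ and $Y_{m_1}\subset(1-bs,1+bs)$.
- For $2\le j\le N-2$, take $Y_{m_j}$ in a small fixed neighborhood of $x_j$.

For large $\delta$, all concatenations of these words satisfy Lemma 1. Since $s\to0$ and $s\delta\to\infty$, the number of triples $(m_{-1},m_0,m_1)$ is asymptotic to
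$$\int_{\delta^{-1}\log\delta}^{1/\log\delta}\Big(\frac{2\delta b^3}{\pi}\cdot\frac{2s}{b}\Big)\Big(\frac{2\delta}{\pi}\cdot2bs\Big)\frac{2\delta}{\pi s^3}\,ds\ \sim\ W_*:=4\Big(\frac{2b\delta}{\pi}\Big)^3\log\delta. \tag{5}$$
Each remaining letter has at least $\delta/C$ values. The entropy is at least $1/N$ times the logarithm of the number of words. This proves the lower bounds in Theorem 1(b) and (c).

## 4. The Orbit of the Sink

### 4.1. *Regular phases*

Put $p_j=F^j(0)$ and $a_j=|p_j|$ for $j\in\mathbb Z$. Thus $a_1=1$ and $a_{-1}=1/b$. Given $M$ and $0<\eta<1$, call a phase *regular* if

- (R1) $|\operatorname{Im}p_j|\ge\eta$ for $|j|\le M$, $j\ne0,1$;
- (R2) $|a_j-a_{-i}|\ge\eta$ for $1\le i,j\le M$;
- (R3) $a_{-j}\ge R+1$ for some $1\le j\le M$.

Constants in the next lemma depend only on $b,M,\eta$.

**Lemma 2.** *Assume (R1), and let $\delta$ be large and $1\le j\le M$. Regard $(r_j,\alpha_j)$ as a function of $\zeta=z_1-1\in\mathbb R^2$, and $(r_{-j},\beta_{-j})$ as a function of $\zeta=z_0\in\mathbb R^2$. Both extend holomorphically to the ball $|\zeta|<\delta^{1-j}/C$ in $\mathbb C^2$. There the angles differ from constants by $O(\delta^{j-1}|\zeta|)$, and*
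$$r_{\pm j}=a_{\pm j}+\ell_{\pm j}(\zeta)+Q_{\pm j}(\zeta),\qquad Q_{\pm j}=O\big((\delta^{j-1}|\zeta|)^2\big),$$
*where the $\ell_{\pm j}$ are real linear forms with $\|\ell_{\pm j}\|\asymp\delta^{j-1}$.*

*Proof.* The points $p_1,\dots,p_M$ are bounded and stay away from $0$. The points $p_0,\dots,p_{-M}$ are bounded and stay away from $1$. On complex balls of radius $1/(C\delta)$ about these points, $F$ and $F^{-1}$ respectively are holomorphic with derivative $O(\delta)$. Composing, we see that the stated functions are holomorphic and bounded on the stated balls. Cauchy's estimates give all the upper bounds.

Differentiating (2) gives $d\beta_t=d\alpha_t+\theta'(r_t)\,dr_t$ and
$$\begin{aligned}dr_{t+1}&=b\cos(\beta_t-\alpha_{t+1})\,dr_t-\sin\alpha_{t+1}\,d\beta_t,\\ b\,dr_{t-1}&=\cos(\alpha_t-\beta_{t-1})\,dr_t+\sin\beta_{t-1}\,d\alpha_t.\end{aligned} \tag{6}$$
Both sines are bounded away from zero by (R1), and $|\theta'|\asymp\delta$. Hence the term containing $\theta'$ dominates, and each step multiplies $\|dr\|$ by a factor of order $\delta$. Since $\|\ell_1\|=1$ and $\|\ell_{-1}\|=1/b$, the lower bounds follow. ∎

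### 4.2. *The measure of the regular phases*

**Lemma 3.** *For every $\kappa>0$ there are $M$ and $\eta$ such that, for all large $\delta$, the phases that are not regular have measure less than $\kappa$.*

*Proof.* For $j\ge1$ let $\varphi_j=\arg(p_{j+1}-1)$ and $\psi_j=\arg p_{-j}$. Then $\varphi_1=c+\delta$ and $\psi_1=\pi-c-\delta b^2$, and
$$a_{j+1}^2=1+b^2a_j^2+2ba_j\cos\varphi_j,\qquad b^2a_{-j-1}^2=1+a_{-j}^2-2a_{-j}\cos\psi_j. \tag{7}$$
Let $P_j(\eta)$ say that the following numbers all have modulus at least $\eta$:
$$\operatorname{Im}p_{i+1},\ \operatorname{Im}p_{-i}\ \ (1\le i\le j),\qquad a_i-a_{-i'}\ \ (1\le i,i'\le j+1),\qquad a_{j+1}-b^{-2}.$$
The property $P_0(\eta)$ holds for small $\eta$, and $P_M(\eta)$ implies (R1) and (R2).

*Local form.* Suppose $P_{j-1}(\eta)$ holds at $c_0$. Put $v=\delta^{j-1}(c-c_0)$ and fix $L$. We claim that for $|v|\le L$,
$$\varphi_j=\varphi_j(c_0)+\omega v+o(1),\qquad \psi_j=\psi_j(c_0)+\omega'v+o(1), \tag{8}$$
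where $1/C\le|\omega|,|\omega'|\le C$ with $C$ independent of $L$. We also claim that $a_{\pm i}$ for $i\le j$, and $\varphi_i,\psi_i$ for $i<j$, change only by $o(1)$.

For $j=1$ this is explicit. For $j\ge2$, repeat the proof of Lemma 2 with $c$ as the variable. It starts from $\varphi_1$ and $\psi_1$, whose derivatives are $\pm1$. The explicit occurrence of $c$ in $\theta$ adds only $O(1)$ to the derivative of each later angle.

We find that $a_{\pm j}$, $\arg p_j$, $\arg(p_{1-j}-1)$ and all earlier quantities are holomorphic and bounded for $|c-c_0|<\delta^{2-j}/C$. Also $|da_{\pm j}/dc|\asymp\delta^{j-2}$ at $c_0$. For $|v|\le L$ these quantities therefore change by $O(L/\delta)$, while $\theta(a_{\pm j})$ is within $o(1)$ of an affine function of $v$ with slope of order one. The claims follow from (2).

*Induction.* Square the radii in the new conditions of $P_j$. By (7) and (8), each new quantity is within $o(1)$ of a constant plus one or two sinusoids in $v$, with parameters in a compact set.

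None of these analytic functions vanishes identically. Only $a_{j+1}^2-a_{-j-1}^2$ needs an argument. If its two sinusoids coincided, they would have the same maximum and the same minimum. This gives $\{1,ba_j\}=\{1/b,a_{-j}/b\}$, hence $a_j=b^{-2}$, which $P_{j-1}$ excludes.

By compactness, the measure of the set in $|v|\le1$ where such a function has modulus below $\eta'$ tends to zero with $\eta'$, uniformly over the family. Partition the phases into intervals of length comparable to $\delta^{1-j}$, and apply this on each interval containing a point that satisfies $P_{j-1}(\eta)$. By induction, for each $j$, the property $P_j$ holds with a suitable constant outside a set of arbitrarily small measure, for all large $\delta$.

*Escape.* Now use intervals of length comparable to $L\delta^{1-j}$, with $L$ large. On each interval to which (8) applies, $\psi_j$ is uniformly distributed modulo $2\pi$ up to an error $O(1/L)+o(1)$, while the earlier angles are almost constant. It follows that, for uniformly distributed $c$, the vector $(\psi_1,\dots,\psi_M)$ converges in law to independent uniform angles.

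If $\cos\psi_j\le-1/2$, then (7) gives $a_{-j-1}\ge a_{-j}+1/2$. A run of $\lceil2R+2\rceil$ such indices below $M$ gives (R3). The limiting probability that there is no such run tends to zero as $M\to\infty$. Choose $M$ first and then $\eta$. ∎

## 5. Counting Periodic Orbits

Throughout this section either $b<1/2$ or the phase is regular. In both cases $0\notin\Lambda$.

### 5.1. *Two tools*

Katok's theorem[9] states that a smooth diffeomorphism of a compact surface has entropy at most $\limsup\frac1n\log P(n)$, where $P(n)$ is the number of fixed points of its $n$-th iterate.

A sufficiently small disc about $0$ leaves $D$ after finitely many backward steps. We can therefore smooth $\theta$ inside that disc without changing $\Lambda$. The new map extends to a smooth diffeomorphism of the sphere with nonwandering set in $\Lambda\cup\{\infty\}$. It thus suffices to count the periodic points of $F$.

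**Lemma 4.** *Let $g_j:V_j\to\Delta_j$ be proper holomorphic maps of degrees $d_j$ from plane domains onto discs. Let $G:\prod V_j\to\prod\Delta_j$ be holomorphic with relatively compact image. Then the system $g_j(v_j)=G_j(v)$ has at most $\prod d_j$ solutions.*

*Proof.* Deform $G$ linearly to a constant regular value of $(g_j)$. The solutions stay in a fixed compact set. At each stage they form a compact analytic set, which is finite, and each has positive multiplicity. The sum of the multiplicities is the topological degree. It is constant during the deformation and equals $\prod d_j$ at the end. ∎

### 5.2. *Windows and codes*

Fix small $\eta_0,\varepsilon>0$, in terms of $b,M,\eta$, and then let $\delta$ be large. For an orbit in $\Lambda$, call $t$ a *core time* if $r_t<\eta_0$. When $b<1/2$ we take $\eta_0=1-bR$, so that there are no core times.

At a core time, define $J\ge1$ by $\eta_0\delta^{-J}\le r_t<\eta_0\delta^{1-J}$. Lemma 2 gives, with $C$ independent of $\eta_0$,
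$$|r_{t\pm j}-a_{\pm j}|\le Cr_t\delta^{j-1}\le C\eta_0\qquad(1\le j\le\min(J,M)). \tag{9}$$
Since all radii are at most $R$, (R3) forces $J<M$.

Call $[t-J,t+J]$ the *window* of $t$. By (R1) and (9), it contains no other core time. Distinct windows are disjoint. Otherwise some radius would be within $C\eta_0$ of both an $a_j$ and an $a_{-i}$, contrary to (R2).

The times $t\pm J$ are *flank times*, and times outside all windows are *free*. We retain the core, flank and free times and discard the others. Each retained radius is placed in a cell $I_t$ of one of the following partitions.

- *Free cells* partition $[\eta_0,R]$ into intervals of length between $\frac12\delta^{-1/2}$ and $\delta^{-1/2}$.
- *Core cells* partition each $[\eta_0\delta^{-J},\eta_0\delta^{1-J})$ into intervals $[s,s')$ with $e^{\varepsilon/2}\le s'/s\le e^\varepsilon$. We put $u=s\delta^{J-1}$, so that $\eta_0/\delta\le u<\eta_0$.
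- *Flank cells*, for a given core cell, form a grid of mesh $q=\min(\varepsilon u,\delta^{-1/2})$.

The *code* of a point of period $n$ consists of its windows and cells, with times taken modulo $n$.

**Lemma 5.** *The number of points of period $n$ with a given code is at most $\prod w(I_t)$, the product being over the retained times, where $w(I)=|\theta(I)|/\pi+C_0$ and $C_0$ is a constant.*

*Proof.* Fix one orbit with the given code as a reference. Let each retained $r_t$ be a complex variable in the disc of radius $|I_t|$ about the midpoint of $I_t$. Join successive retained times by *links*. Each link has one angular variable and one equation.

For a link between non-core times $t$ and $t+1$, the variable is $\beta_t$, and the equation is
$$\cos\beta_t=\frac{r_{t+1}^2-1-b^2r_t^2}{2br_t}. \tag{10}$$
On this link we define $\alpha_{t+1}$ by $e^{i\alpha_{t+1}}=(1+br_te^{i\beta_t})/r_{t+1}$.

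For a link from a core time $t$ to $t+J$, the variable is again $\beta_t$. Put $\zeta=br_t(\cos\beta_t,\sin\beta_t)$. With a real constant $\beta^*$, Lemma 2 gives the equation
$$\cos(\beta_t-\beta^*)=\frac{r_{t+J}-a_J-Q_J(\zeta)}{\|\ell_J\|\,br_t}, \tag{11}$$
and it supplies $\alpha_{t+J}$ as a holomorphic function of $\zeta$.

For a link from $t-J$ to a core time $t$, the variable is $\alpha_t$. Put $\zeta=r_t(\cos\alpha_t,\sin\alpha_t)$. The equation is
$$\cos(\alpha_t-\alpha^*)=\frac{r_{t-J}-a_{-J}-Q_{-J}(\zeta)}{\|\ell_{-J}\|\,r_t}, \tag{12}$$
and Lemma 2 supplies $\beta_{t-J}$.

*Domains of the angles.* On each link let $\tau\in[-1,1]$ be the value of the cosine on the reference orbit. Let $\Delta$ be the disc about $\tau$ of radius $\delta^{-1/4}$ for (10), and of radius $1/10$ for (11) and (12). The link variable ranges over the preimage of $\Delta$ in $\mathbb C/2\pi\mathbb Z$.

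The disc $\Delta$ contains at most one critical value of the cosine. So the components of the preimage are simply connected, and their degrees add up to $2$. Their diameters are $O(\delta^{-1/8})$ for (10) and $O(1)$ otherwise.

On these domains the right side of (10) varies by $O(\delta^{-1/2})$. In (11) and (12) the denominator is of order $u$ and has relative variation $O(\varepsilon)$, while the numerator varies by $O(\varepsilon u+u^2)$. These right sides thus vary by $O(\varepsilon+\eta_0)$, with a constant depending only on $b,M,\eta$. In every case the right side stays in the concentric half of $\Delta$.

On a link of type (10),
$$(1+br_te^{i\beta_t})(1+br_te^{-i\beta_t})=r_{t+1}^2+O(\delta^{-1/4}),$$
and both factors are bounded. Hence both stay away from zero. On each component, $\alpha_{t+1}$ therefore has a holomorphic branch of oscillation $O(\delta^{-1/8})$.

*Equations for the radii.* Choose one component for each link, and choose branches of all angles. The last relation of (2) becomes
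$$r_t=\Big(\frac{\delta}{\beta_t-\alpha_t+2\pi k_t-c}\Big)^{1/2},\qquad k_t\in\mathbb Z. \tag{13}$$
Since $\beta_t-\alpha_t$ has bounded oscillation, at most $|\theta(I_t)|/2\pi+C_0/2$ values of $k_t$ occur on real orbits. Fix such values.

The derivative of the right side of (13) with respect to the angle has size $r_t^3/\delta$. The variations are as follows.

| Time | Oscillation of $\beta_t-\alpha_t$ | Variation of (13) | Cell length |
|---|---|---|---|
| free | $O(\delta^{-1/8})$ | $O(\delta^{-9/8})$ | $\asymp\delta^{-1/2}$ |
| flank | $O(\delta^{-1/8}+u)$ | $O(\delta^{-9/8}+u/\delta)$ | $q\ge\varepsilon\eta_0/\delta$ |
| core | $O(1)$ | $O(s^3/\delta)$ | $\asymp\varepsilon s$ |

In each row the variation is $o(|I_t|)$. The right side of (13) takes a value in $I_t$, so its image is relatively compact in the disc assigned to $r_t$.

Lemma 4 now applies to the system (10)–(13), with degree one for each radius. Distinct periodic points give distinct solutions, since a solution determines $z_t$ at a retained time. Summing over components contributes a factor $2$ for each link. There are as many links as retained times, and the bound follows. ∎

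### 5.3. *The upper bounds*

Constants may now depend on $\eta_0$ and $\varepsilon$, except those in $O(\varepsilon)$.

*Proof of Theorem 1(a).* All times are free, and $w(I)=(1+o(1))\frac{2\delta}\pi\int_Ir^{-3}dr$. A cell $I'$ can follow $I$ only if $I\times I'$ meets the closure of $T$. With $f$ as in Section 3.3,
$$\sum_{I'}w(I')f(I')\le(\lambda+o(1))\,\delta\,f(I).$$
Iterating and using Lemma 5, we see that $P(n)$ has exponential growth rate at most $\log((\lambda+o(1))\delta)$. ∎

*Proof of Theorem 1(b).* Choose $M$ and $\eta$ by Lemma 3, and let the phase be regular. The total weight of the free cells is $O(\delta)$.

A core cell has weight $O(\delta s^{-2})$. By (9), each of its flank radii lies in an interval of length $O(u)$. Since $\delta q\ge\varepsilon\eta_0$, the flank cells meeting that interval have total weight $O(\delta u)$. A core cell and its two flanks thus contribute
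$$O\big(\delta s^{-2}(\delta u)^2\big)=O(\delta^{2J+1}). \tag{14}$$
There are $O(\log\delta)$ core cells for each $J$. So the windows of length $2J+1$ have total weight
$$W_J=O(\delta^{2J+1}\log\delta). \tag{15}$$

Iterating (1) gives, for $1\le m\le N-1$,
$$r_{t+m}\ge1-(b+\dots+b^{N-2})-r_t.$$
Since $b<b_{N-2}$, core times are at least $N$ steps apart when $\eta_0$ is small. A code therefore has at most $n/N$ windows, and there are at most $M^n$ ways to place them. Hence $P(n)\le(C\delta)^n(\log\delta)^{n/N}$. ∎

*Proof of Theorem 1(c).* We sharpen the estimate of $W_1$. Consider core cells with $\delta^{-1}\log\delta\le s\le1/\log\delta$. For these $\delta q\to\infty$, so the constant $C_0$ is negligible in all three weights.

The flank radii lie in $[1-bs',1+bs']$ and $[(1-s')/b,(1+s')/b]$. The cells meeting these intervals cover lengths at most $(1+O(\varepsilon))2bs$ and $(1+O(\varepsilon))2s/b$. Summing gives the integral (5), up to a factor $1+O(\varepsilon)$. The remaining $O(\log\log\delta)$ core cells contribute $O(\delta^3\log\log\delta)$ by (14). Thus, for large $\delta$,
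$$W_1\le(1+C_1\varepsilon)W_*,$$
with $C_1$ independent of $\varepsilon$.

Put $x=((1+2C_1\varepsilon)W_*)^{-1/3}$, so that $\delta x\asymp(\log\delta)^{-1/3}$. By (15), for large $\delta$,
$$C\delta x+W_1x^3+\sum_{J=2}^{M-1}W_Jx^{2J+1}\le\frac{1+C_1\varepsilon}{1+2C_1\varepsilon}+O\big((\log\delta)^{-1/3}\big)<1.$$
Hence the words of length $n$ built from free cells and windows have total weight at most $x^{-n}$. Every code is such a word after a shift by fewer than $2M$ steps. So $P(n)\le2Mx^{-n}$, and
$$h\le\tfrac13\log W_*+O(\varepsilon)=\log\delta+\tfrac13\log\log\delta+\log(2^{5/3}b/\pi)+O(\varepsilon)$$
at every regular phase. Since $\varepsilon$ and $\kappa$ are arbitrary, the lower bound of Section 3.4 completes the proof. ∎

## 6. Attractors of Dimension Two

This section proves Theorem 2. We use two published results.

- Douady and Oesterlé[6]: suppose a map is $C^1$ near a compact invariant set, and its singular values $\mu_1\ge\mu_2$ satisfy $\sup\mu_1\mu_2^{\,t}<1$ on that set, for some $0<t<1$. Then the set has Hausdorff dimension at most $1+t$.
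- Young[17]: an ergodic measure of a $C^2$ diffeomorphism of a compact surface, with entropy $h_\nu$ and exponents $\chi_1>0>\chi_2$, has dimension $h_\nu(1/\chi_1+1/|\chi_2|)$.

### 6.1. *The case $b\le1/2$*

If $b<1/2$, then $r_t\ge1-bR>0$ on $\Lambda$.

If $b=1/2$, then $\Lambda$ lies in the disc $|z-1|\le1$, whose only point of modulus $2$ is $2$. A bounded orbit with $z_0=0$ would have $r_{-1}=2$, hence $z_{-1}=2$. This forces $r_{-2}=2$, hence $z_{-2}=2$. Then $F(2)$ would equal both $2$ and $0$, which is impossible.

In both cases $F$ is smooth near $\Lambda$, so $h<\infty$. Moreover $\mu_1\mu_2^{\,t}=\mu_1^{1-t}b^{2t}$ is uniformly less than $1$ for $t$ near $1$. Hence $\dim_H\Lambda<2$.

### 6.2. *A periodic sink*

Let $b>1/2$. Choose $N$ with $b>b_{N-1}$, and take the chain (4). Given a large $\delta_0$, choose integers $k_j$ with $|\delta_0/x_j^2-2\pi k_j|\le\pi$.

For $\xi\in[-\pi,\pi]^{N-1}$, define $c$ and $\delta$ by
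$$c+\delta=2\pi k_1+\xi_1,\qquad c+\delta b^2=2\pi k_{N-1}+\xi_{N-1}.$$
Then $c=O(1)$ and $\delta=\delta_0+O(1)$. Define $r_j$ by $\theta(r_j)=2\pi k_j+\xi_j$. We have $r_1=1$, $r_{N-1}=1/b$ and $r_j=x_j+O(1/\delta_0)$.

Set $\alpha_1=0$ and $\beta_{N-1}=\pi$. For $1\le j\le N-2$, set $\alpha_{j+1}=A(r_j,r_{j+1})$ and $\beta_j=B(r_j,r_{j+1})$. The map $\xi\mapsto(\beta_j-\alpha_j)_j$ sends the cube continuously into itself. At a Brouwer fixed point, (2) holds and $F^N(0)=0$.

Put $H=F^{N-1}$, which is analytic near $1$ and has $H(1)=0$, and let $S=DH(1)$. The points $p_2,\dots,p_{N-1}$ stay a fixed distance from the real axis. So (6) gives $\|dr_{N-1}\|\asymp\delta^{N-2}$ and then $\|d\beta_{N-1}\|\asymp\delta^{N-1}$. Thus $\|S\|>1/b$ when $\delta_0$ is large. Since $\det S=b^{2N-2}<1$, the number $1$ lies strictly between the singular values of $bS$.

### 6.3. *Horseshoes at every scale*

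Keep these parameters fixed. There is an angle $\beta_*$ at which $b|Se^{i\beta}|$ equals $1$ and has nonzero derivative. Put $\alpha_*=\arg(Se^{i\beta_*})$.

The function $|H(1+bre^{i\beta})|/r$ extends smoothly to $r=0$, where it equals $b|Se^{i\beta}|$. By the implicit function theorem there is $\rho>1$ with the following property. For all small $s$ and all $r,r'\in[s,\rho s]$, the equation
$$H(1+bre^{i\hat B})=r'e^{i\hat A}$$
has a continuous solution $\hat A(r,r'),\hat B(r,r')$ with $|\hat A-\alpha_*|<1$ and $|\hat B-\beta_*|<1$.

The intervals $\{r:|\theta(r)-2\pi k-\beta_*+\alpha_*|\le2\}$ are disjoint. At least $s^{-2}/C$ of them lie in $[s,\rho s]$. For any sequence $(k_t)$ of their indices, the Schauder–Tychonoff theorem solves
$$\theta(r_t)=2\pi k_t+\hat B(r_t,r_{t+1})-\hat A(r_{t-1},r_t)$$
with each $r_t$ in the corresponding interval. The points $r_te^{i\hat A(r_{t-1},r_t)}$ form an orbit of $F^N$.

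These orbits make up a compact subset of $\Lambda$ on which $F^N$ has the full shift as a factor. Therefore
$$Nh\ge2\log(1/s)-C$$
for every small $s$, and $h=\infty$.

By the variational principle, this set carries an ergodic measure $\nu$ for $F^N$ with $h_\nu\ge2\log(1/s)-C$. On the set, $\|DF^N\|\le Cs^{-2}$. Ruelle's inequality and the constant Jacobian give
$$h_\nu\le\chi_1\le2\log(1/s)+C,\qquad \chi_2=-\chi_1+2N\log b.$$
Smooth $\theta$ inside a disc much smaller than $s$ and apply Young's formula. It gives
$$\dim_H\Lambda\ge2-\frac{C}{\log(1/s)}.$$
Letting $s\to0$ proves Theorem 2. ∎

### 6.4. *The dimension at regular phases*

**Corollary.** *If $b<1/2$, or if the phase is regular for fixed $M$ and $\eta$, then $2-\dim_H\Lambda\asymp1/\log\delta$ as $\delta\to\infty$.*

*Proof.* The full shift of Section 3.2 gives an ergodic measure with $h_\nu\ge\log\delta-C$ and $\chi_1\le\log\delta+C$. Young's formula yields $\dim_H\Lambda\ge2-C/\log\delta$.

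At a regular phase, Section 5.2 shows that $r_t\ge\eta_0\delta^{1-M}$ on $\Lambda$. For $b<1/2$, $r_t$ is bounded below by a constant. In both cases $\mu_1\le\delta^C$ on $\Lambda$. The Douady–Oesterlé condition then holds with $t=1-1/(C'\log\delta)$. ∎

## 7. Conclusions

The rotation-translation sink model is chaotic for every phase once the vortex strength exceeds an explicit threshold. Its entropy grows like $\log\delta$, with a correction $\frac1N\log\log\delta$ for most phases when $b_{N-1}<b<b_{N-2}$. Here $N$ is the least number of steps in which a particle can return to the sink. The double logarithm arises because all distances from the sink between $1/\delta$ and $1$ contribute equally on a logarithmic scale. The value $b=1/2$ is the exact threshold beyond which infinite entropy and full dimension become possible.

Theorem 1 does not cover $b=1/2$ or the transition values $b_k$. The results describe the attractor as an invariant set. They do not assert that almost every particle has a positive Lyapunov exponent.
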